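\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\title{\textbf{A Hilbert-type theorem for nonpositively curved surfaces in Lorentz--Minkowski space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Chen and Yin, a complete simply connected surface with $K\le -c<0$ embeds smoothly and isometrically in $\R^{2,1}$. We decide whether this persists for $K\le 0$. Every compact part of a smooth complete simply connected surface with $K\le0$ has a $C^\infty$ isometric embedding in $\R^{2,1}$, whatever the zero set of $K$ may be. The whole surface need not have a $C^\infty$ isometric immersion, even if $K<0$ outside a discrete set and $K=-1$ outside a set of arbitrarily small area.
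\end{abstract}

\section{Introduction}

The regularity of an isometric embedding is hardest to control where the Gauss curvature $K$ vanishes. A smooth metric on the sphere with $K>0$ is realized by a smooth surface in $\R^3$, by the solution of Weyl's problem due to Nirenberg and Pogorelov. For $K\ge0$, Guan--Li \cite{GL} and Hong--Zuily \cite{HZ2} obtained a $C^{1,1}$ surface, and smoothness can fail; see \cite{Ia,W}. For the local problem with $K\ge 0$, Lin \cite{Lin} constructed embeddings of any given finite differentiability, and Hong--Zuily \cite{HZ1} obtained smooth ones under conditions on the zeros of $K$. Without a sign condition, smooth local embeddings may not exist \cite{OA,C2}. The book \cite{HH} surveys the subject.

For negative curvature there is a gap between compact pieces and complete surfaces. Poznyak showed that every geodesic disc in a complete simply connected surface with $K<0$ can be immersed in $\R^3$ (see \cite{HH}). By the theorem of Hilbert and Efimov \cite{Ef}, the whole surface cannot be immersed if $K\le -c<0$.

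This gap closes in the Lorentz--Minkowski space $\R^{2,1}$, with metric $dx_1^2+dx_2^2-dx_3^2$. After work of Labourie--Schlenker \cite{LS} on closed surfaces and of B.~Guan \cite{BG} on discs, Chen and Yin \cite{CY} proved that every complete simply connected surface with $K\le-c<0$ has a smooth isometric embedding in $\R^{2,1}$. For $K\le0$, Fillastre--Slutskiy \cite{FS} realized the universal covers of closed surfaces as convex surfaces, not necessarily smooth.

We call a smooth complete simply connected surface with $K\le0$ a \emph{Hadamard surface}. It is natural to ask whether every Hadamard surface embeds smoothly in $\R^{2,1}$. The singular examples for Weyl's problem do not settle this. There the convex embedding is unique, while here there are in general infinite-dimensional families of embeddings \cite{GJS,BSS}, and one may hope to choose a smooth member. Our main result is that this can be impossible.

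\begin{thm}\label{t1}
There is an integer $m$ with the following property. Let $(M,g_0)$ be a Hadamard surface of negative curvature and let $\ep>0$. Then there is a smooth function $w$ with $|w|+|\nabla w|\le\ep$, vanishing outside a set of area at most $\ep$, such that the complete metric $g=e^{2w}g_0$ satisfies:

i) $K_g\le 0$, and $K_g$ vanishes only on a discrete set;

ii) $(M,g)$ has no isometric immersion of class $C^m$ into $\R^{2,1}$.
\end{thm}

Taking for $g_0$ the hyperbolic metric gives the example in the abstract. As in Hilbert's theorem, the obstruction is not carried by any compact part of the surface. This is a case of our second result.

\begin{thm}\label{t2}
Every geodesic disc in a Hadamard surface has a $C^\infty$ isometric embedding into $\R^{2,1}$.
\end{thm}

\begin{cor}\label{c1}
A smooth surface with $K\le0$ has a $C^\infty$ isometric embedding into $\R^{2,1}$ near each of its points.
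\end{cor}

\begin{rem}
Theorem \ref{t2} assumes nothing about the zero set of $K$ or the order of vanishing. Corollary \ref{c1} is the $C^\infty$ form of the Lorentzian counterpart of Lin's theorem.
\end{rem}

\begin{rem}
Our integer $m$ is large, and we do not determine the least possible value. Nor do we decide whether a Hadamard surface whose curvature has only finitely many zeros always embeds smoothly.
\end{rem}

Both theorems concern a degenerate elliptic Monge--Amp\`ere equation. For $\det D^2u=|x|^\alpha$ with $\alpha>0$, Daskalopoulos--Savin \cite{DS} showed that the singular radial solution is unstable, so such a zero cannot serve for Theorem \ref{t1}. We use a weighted homogeneous polynomial for which the sections of $u$ are forced to stay triangular at all small scales. The tools are Alexandrov's elementary estimates for sections, used in the manner of Caffarelli \cite{Ca}. For Theorem \ref{t2} we use a component of the Gauss map as a coordinate. This is a geometric version of the partial Legendre transform used in \cite{PG,SW}. The higher derivatives are controlled by elliptic regularization and a compactness estimate, a method that goes back to Kohn--Nirenberg \cite{KN}.

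Section 2 contains an outline of the proof of Theorem \ref{t1} and some elementary estimates. In Section 3 we construct the local modification of the metric which produces a singularity. Theorem \ref{t1} is proved in Section 4. Section 5, which is independent of Sections 3 and 4, contains the proof of Theorem \ref{t2}.

\section{Convex spacelike graphs}

\subsection{Sketch of proof}

Given $\Lambda$, we construct a \emph{trap}: a distribution of curvature in a disc, with one zero and with total mass of order $\sigma^2$. If the Gauss map of an embedding varies by at most $\Lambda\sigma$ on the disc, then the embedding is singular at the zero. The trap has two parts. Three concentrated masses force the surface to contain an almost planar triangle. Inside the triangle, a polynomial density reproduces the triangular shape at every smaller scale.

An embedding can escape finitely many traps by bending strongly across them. However, a convex embedding of the whole surface which is controlled near a base point is also controlled on some small disc in each annulus around that point. We fill a sequence of thin annuli with traps, with $\Lambda$ increasing so fast that every embedding is caught.

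\subsection{Elementary estimates}

We write $B_r(a)$ for a Euclidean disc, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. The Monge--Amp\`ere measure of a convex function $u$ is $\mu_u(E)=|\partial u(E)|$. It is weakly continuous under locally uniform convergence \cite{Fi}.

Let $(M,g)$ be a Hadamard surface with $K<0$ outside a discrete set. Let $X=(Y,Z):M\to\R^2\times\R$ be a $C^3$ isometric immersion, with future unit normal $n$. Since
\begin{equation}\label{2.1}
|dY|^2=g+dZ^2\ge g
\end{equation}
and $g$ is complete, $Y$ is a diffeomorphism onto $\R^2$ which does not decrease distances. The second fundamental form $h$ is definite on a connected dense set. After replacing $Z$ by $-Z$ if necessary, we have $h\ge0$, and we always assume this. Then $X(M)$ is the graph of an entire convex function $u$ with $|\nabla u|<1$. The map $\nabla u$ is the Gauss map in the Klein model of $\mathbb H^2$, and the Gauss equation reads
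\begin{equation}\label{2.2}
Y_*(-K\,dA)=(1-|\nabla u|^2)^{-3/2}\mu_u .
\end{equation}

We say that $X$ is \emph{normalized at} $o\in M$ if $X(o)=0$ and $n(o)=(0,0,1)$. We then identify $T_oM$ with $\R^2$ by $dY$. Along a geodesic $\gamma$ we have $X''=h(\dot\gamma,\dot\gamma)n$, and hence $|Y''|\le Z''$. So $Z\ge0$ is a convex function on $M$, and integrating twice gives
\begin{equation}\label{2.3}
|Y(\exp_o v)-v|\le Z(\exp_ov).
\end{equation}

Finally, every convex $C^2$ function satisfies
\begin{equation}\label{2.4}
\operatorname*{osc}_{B_s}\nabla u\le \frac Cs\int_{B_{3s}}\Delta u .
\end{equation}
Indeed, after subtracting the tangent plane at $0$, the function $u$ is nonnegative and subharmonic. Thus
$$\int_{B_{3s}}\Delta u\ge\frac1{3s}\int_{\partial B_{3s}}u\ge c\sup_{B_{2s}}u\ge cs\sup_{B_s}|\nabla u|.$$

\section{Construction of a trap}

\subsection{A polynomial with triangular sections}

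Put $T_t(x,y)=(tx,t^2y)$. For a small $\alpha>0$ let
$$Q=(x^4+y^2)^2,\qquad E=x^4(y+x^2)^2,\qquad P=(1+\alpha)Q-E.$$
Each of these is multiplied by $t^8$ under $T_t$. Since $E\le 2Q$, we have $P\ge-Q$. Let $\lambda_\pm$ be the roots of $\xi^2-2P\xi+Q^2$ and let $\lambda=\max|\lambda_\pm|$. Either both roots have modulus $Q$, or both are positive. Hence
$$f_N=\lambda_+^N+\lambda_-^N+3Q^N$$
is a polynomial with
\begin{equation}\label{3.1}
Q^N\le\lambda^N\le f_N\le5\lambda^N,\qquad f_N\circ T_t=t^{8N}f_N .
\end{equation}
Set
$$F=1-2P+Q^2=(1-Q)^2+2E-2\alpha Q.$$
If $F<0$, then $\lambda>1$. If $F>0$ and $Q<1$, then $\lambda<1$.

In the convex set $\cC_0=\{Q\le1,\ y\ge-\frac34\}$, the function $(1-Q)^2+2E$ vanishes only at
$$a_0=(0,1),\qquad a_\pm=(\pm2^{-1/4},-2^{-1/2}).$$
The triangle $a_0a_+a_-$ contains $B_{2/5}$. Let $V=x\partial_x+2y\partial_y$. One checks that $-V$ points into the interior of this triangle at each vertex. We fix $\alpha$ so small that:
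\begin{itemize}
\item the set $A=\{F\le0\}\cap\cC_0$ is the union of three compact sets $A_i\subset B_{1/100}(a_i)$;
\item for all $z_i\in A_i$, the vector $-V(z_i)$ points into the interior of the triangle $z_0z_+z_-$;
\item $\alpha$ is a regular value of $E$ on the curve $\{Q=1\}$.
\end{itemize}
As $F(a_i)<0$, we can also fix $s<1$ with $\lambda(T_sa_i)>1$ for all $i$.

In the next lemma, the map $\Phi$ will account for the difference between intrinsic and extrinsic coordinates.

\begin{lem}\label{step}
There are a compact convex set $\cC\subset\cC_0$ containing the points $T_sa_i$ in its interior, numbers $\theta,\ep_0\in(0,1)$, and an integer $N$, with the following property. Let $v\in C^2(\R^2)$ be convex with $v\ge v(0)=0$, and let $S=\{v\le1\}$. Let $\Phi:S\to\cC$ be continuous and injective, with $|\Phi(z)-z|\le\ep_0$. Suppose that for Borel sets $U\subset S$,

a) $\mu_v(U)\le5\int_{\Phi(U)}\lambda^N$ whenever $\lambda\le1$ on $\Phi(U)$;

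b) $\mu_v(U)\ge\frac12\int_{\Phi(U)}\lambda^N$ whenever $|\nabla v|\le1/\ep_0$ on $U$.

\noindent Then $\Phi(\{v\le\theta^{4N+3}\})\subset T_\theta\cC$ and $\Phi(S)\supset B_{1/4}$.
\end{lem}

\begin{pf}
\emph{Choice of constants.} Suppose that $z_i\in A_i$ and that $F\ge0$ on the triangle $z_0z_+z_-$. We claim that $Q(z_i)<1$ for each $i$. Otherwise $Q=1$ and $F=0$ at some $z_i$. At this point $dF\ne0$, because $F=2(E-\alpha)$ on $\{Q=1\}$. Also
$$VF=8(F+Q^2-1)=0$$
there. Since $-V$ points into the interior of the triangle, $F$ takes negative values on the triangle. This proves the claim.

By compactness, there is $\tau>0$ with $Q(z_i)\le1-3\tau$ for all such triples. We may assume $s^8<1-\tau$. By compactness again, there is $\rho\in(0,\frac1{100})$ such that, whenever $\operatorname{dist}(z_i,A_i)\le\rho$ for all $i$, one of the following holds:
\begin{itemize}
\item[(I)] $Q(z_i)\le1-2\tau$ for all $i$;
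\item[(II)] the triangle $z_0z_+z_-$ contains a disc of radius $4\rho$ on which $\lambda\ge1+\rho$.
\end{itemize}
Define the convex sets
$$\cC=\{Q\le1-\tau,\ y\ge-0.75\},\qquad \cC'=\{Q\le1-2\tau,\ y\ge-0.73\}.$$
Choose $\theta<1$ and $d\in(0,\frac1{100})$ so that the closed $2d$-neighborhood of $\cC'$ lies in $T_\theta\cC$. Put $\ep_0=\min(\rho/2,d/8)$. There is $\lambda_0<1$ such that $\lambda\le\lambda_0$ at all points of $\cC$ at distance at least $\rho/2$ from $A$. We shall take $N$ large in terms of these constants only.

\emph{Convex hull estimate.} Let $H=\{z\in S:\operatorname{dist}(z,A)\le\rho\}$. By a),
\begin{equation}\label{3.2}
\mu_v(S\setminus H)\le5|\cC|\lambda_0^N .
\end{equation}
We claim that every point $p$ with $v(p)\le\ep_0$ is within distance $d$ of the convex hull of $H$. If not, there is an affine function $\ell$ with $|\nabla\ell|=\frac14$, $\ell\le0$ on $H$, and $\ell(p)=d/4$. Since $\operatorname{diam}S\le3$, we have $\ell\le1$ on $S$. So $v-\ell\ge0$ on the boundary of $S\cap\{\ell>0\}$, while $(v-\ell)(p)\le-d/8$. Therefore $\nabla v(S\cap\{\ell>0\})$ contains a disc of radius $d/24$. This contradicts (\ref{3.2}) for large $N$.

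\emph{Conclusion.} Apply the claim to $p=0$. It shows that $H$ meets the $\rho$-neighborhood of each of the three sets $A_i$. So $S\supset B_{1/3}$, and $\Phi(S)\supset B_{1/4}$ by degree theory.

Take any three points of $H$, one near each $A_i$. Their triangle lies in $S$. Suppose that (II) holds, for a disc $B_{4\rho}(z)$. Since $0\le v\le1$ on this disc, $|\nabla v|\le1/(2\rho)$ on $B_{2\rho}(z)$. Moreover $\Phi(B_{2\rho}(z))\supset B_\rho(z)$. So b) gives
$$\frac{\pi}{4\rho^2}\ge\frac12\pi\rho^2(1+\rho)^N,$$
which is false for large $N$. Thus (I) always holds, and $H\subset\cC'$. By the claim, $\Phi(\{v\le\ep_0\})$ lies within $2d$ of $\cC'$, hence in $T_\theta\cC$. Finally, $\theta^{4N+3}\le\ep_0$ for large $N$.
\end{pf}

We fix $N$ from now on. The integer in Theorem \ref{t1} is $m=4N+3$.

\subsection{Forcing a planar face}

To start iterating Lemma \ref{step}, we need one section that lies in a dilate of $\cC$.

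\begin{lem}\label{face}
Let $\Lambda,\mu>0$. There are $\eta\in(0,1)$, $\mu'\in(0,\mu)$, $D>2$, $h_0>0$, a compact set $\mathcal K$ in the interior of $T_\eta\cC$, and a weak neighborhood $\mathcal U$ of the measure
$$\nu=\mu\delta_{z_+}+\mu\delta_{z_-}+\mu'\delta_{z_0},\qquad z_i=T_{s\eta}a_i,$$
in the space of measures on $B_D$, with the following property. If $u$ is convex and $\Lambda$-Lipschitz on $B_D$, $u\ge u(0)=0$, and $\mu_u\in\mathcal U$, then $\{u\le h_0\}\subset\mathcal K$.
\end{lem}

\begin{pf}
Put $c=\mu/(2\pi\Lambda)$ and $\omega=2^{1/4}(1+2^{-1/2})s\eta$. Choose $\eta$ so that $2\Lambda\omega<c$, and then choose $\mu'<\min(\mu,c^2\arctan\omega)$.

First let $u$ be an entire convex $\Lambda$-Lipschitz function with $u\ge u(0)=0$ and $\mu_u=\nu$. We show that $\{u=0\}$ is the triangle $z_0z_+z_-$. Let $\Omega\subset B_\Lambda$ be the interior of the domain of the Legendre transform $u^*$. It is convex, and almost every point of it lies in some $\partial u(z_i)$. Hence
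$$u^*(p)=\max_i\,\big(p\cdot z_i-u(z_i)\big)\quad\text{on }\Omega .$$
Let $p_*$ be the point where the three affine functions agree, and use coordinates $(p_1,p_2)$ centered at $p_*$. The function with $i=0$ is the largest on the wedge $W=\{|p_1|\le\omega p_2\}$. So $|\Omega\cap W|=\mu'$, and $\Omega$ has area at least $\mu$ on each side of the $p_2$-axis.

The inradius of a planar convex set is at least its area divided by its perimeter. So $\Omega$ contains a disc of radius $c$ on each side of the axis, and by convexity also a disc $B_c((0,b))$. If $b\ge0$, then $|\Omega\cap W|\ge c^2\arctan\omega>\mu'$. Thus $b<0$. Take $p\in\Omega\cap W$ with $p_2>0$. Then $|b|\le2\Lambda$, so the point $p'=(b/p_2)p$ is within $\omega|b|<c$ of $(0,b)$. Hence $p'\in\Omega$. As $p_*$ lies between $p$ and $p'$, we get $p_*\in\Omega$.

It follows that the supporting plane of $u$ with slope $p_*$ has contact set $\partial u^*(p_*)$, which is exactly the triangle $z_0z_+z_-$. The origin is an interior point of this triangle, so that plane is the zero plane.

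Now let $\mathcal K$ be a compact convex neighborhood of the triangle inside the interior of $T_\eta\cC$. If no $D,h_0,\mathcal U$ worked, there would be convex $\Lambda$-Lipschitz functions $u_j\ge u_j(0)=0$ on $B_j$ with $\mu_{u_j}\to\nu$ weakly and $\min_{\partial\mathcal K}u_j\to0$. A subsequential limit would contradict what we have just proved.
\end{pf}

\subsection{The trap}

\begin{prop}\label{trap}
For every $\Lambda>0$ there are $\sigma_0>0$ and $\psi\in C^\infty(\R^2)$, with $\psi=|z|^2/4$ outside $B_1$ and $\Delta\psi>0$ outside the origin, such that the following holds. Let $X$ and $(M,g)$ be as in Section 2.2. Suppose that $M$ contains a coordinate disc $B_1$ on which $g=e^{2\varphi}|dz|^2$, where
$$\Delta\varphi=\sigma^2\Delta\psi,\qquad |\nabla\varphi|\le\sigma_0,\qquad 0<\sigma\le\sigma_0 .$$
If the Gauss image of this disc has hyperbolic diameter at most $\Lambda\sigma$, then $X$ is not of class $C^m$.
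\end{prop}

\begin{pf}
\emph{Definition of $\psi$.} Fix a smooth radial function $\psi_1$ which is constant on $B_{1/4}$, has positive Laplacian for $|z|>\frac14$, and equals $|z|^2/4$ outside $B_1$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Let $\mu$ be a small absolute constant, and apply Lemma \ref{face}. Smooth the atoms of $\nu$ to a function $\kappa_1\ge0$ supported near them, inside $\{\lambda>\eta^8\}$. Put
$$\kappa=\kappa_1+\beta^2f_N .$$
We take the smoothing so fine, and $\beta\in(0,h_0)$ so small, that $\kappa$ lies in the interior of $\mathcal U$.

Let $\Psi$ solve $\Delta\Psi(z)=(8D)^2\kappa(8Dz)$, using the logarithmic potential for the term $\kappa_1$ and a polynomial for the other term. On $B_1\setminus B_{1/2}$ its $C^2$ norm is at most $C\mu+o(1)$ as $\beta\to0$, with $C$ absolute. So for small $\mu$ and $\beta$, the function $\psi=\psi_1+\chi\Psi$ has $\Delta\psi>0$ outside the origin.

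\emph{The first section.} Use the coordinate $\zeta=8Dz$. Rescale $g$ and $X$ so that $g=|d\zeta|^2$ at the center, and normalize $X$ there with $dY=d\zeta$. On $B_{2D}$ we have $-K\,dA=\sigma^2\kappa\,d\zeta$ and $Z\le C\sigma$. The geodesic equation gives $|\exp^{-1}\zeta-\zeta|\le C\sigma_0|\zeta|^2$. So by (\ref{2.3}),
\begin{equation}\label{3.3}
|Y(\zeta)-\zeta|\le Z(\zeta)+C\sigma_0|\zeta|^2\quad\text{on }B_{2D}.
\end{equation}
For small $\sigma_0$ it follows that $Y(B_{2D})\supset B_D$ and that $u/\sigma$ is $\Lambda$-Lipschitz on $B_D$. By (\ref{2.2}) and (\ref{3.3}), also $\mu_{u/\sigma}\in\mathcal U$. Lemma \ref{face} and convexity give $\{u\le\sigma h_0\}\subset\mathcal K$. Using (\ref{3.3}) again, we see that
\begin{equation}\label{3.4}
\{Z\le\sigma\beta t^m\}\subset T_t\cC
\end{equation}
holds for $t=\eta$.

\emph{Iteration.} Suppose that (\ref{3.4}) holds for some $t\le\eta$. Put
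$$v=\frac{u\circ T_t}{\sigma\beta t^m},\qquad \Phi=T_t^{-1}\circ Y^{-1}\circ T_t .$$
Then $\Phi$ maps $S=\{v\le1\}$ into $\cC$. By (\ref{3.3}), $|Y-\zeta|\le C\sigma_0t^2$ on the set in (\ref{3.4}). So $|\Phi(z)-z|\le\ep_0$ if $\sigma_0$ is small, independently of $t$. Since $2m=8N+6$, formula (\ref{2.2}) becomes
$$(1-|\nabla u|^2\circ T_t)^{-3/2}\mu_v=\Phi^*(\kappa^t\,d\zeta),\qquad \kappa^t=\beta^{-2}t^{-8N}\kappa\circ T_t .$$
Here $\kappa^t\ge f_N$, with equality where $\lambda\le1$. Where $|\nabla v|\le1/\ep_0$, we have $|\nabla u|\le\sigma\beta t^{m-2}/\ep_0\le\frac12$. By (\ref{3.1}), conditions a) and b) of Lemma \ref{step} hold. The lemma gives (\ref{3.4}) with $\theta t$ in place of $t$, and it also gives a lower bound for the section. By induction,
$$T_tB_{1/4}\subset\{Z\le\sigma\beta t^m\}\subset T_t\cC\qquad\text{for }t=\theta^j\eta,\ j\ge0 .$$
Hence $c|x|^m\le Z(x,0)\le C|x|^m$ for small $x$ of both signs. As $m$ is odd, Taylor's formula shows that $Z$ is not $C^m$.
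\end{pf}

\section{Proof of Theorem \ref{t1}}

Write $g_0=e^{2\phi_0}|dz|^2$ in a global conformal coordinate, so that $\kappa_0=\Delta\phi_0>0$. Fix $o\in M$ and let $D_j$ be the closed $g_0$-ball of radius $j$ about $o$. For $j\ge1$, let $\mathcal A_j$ be a thin open annulus around the circle of radius $j+\frac12$, with closure in the interior of $D_{j+1}\setminus D_j$. We choose these annuli with total area less than $\ep$.

\begin{prop}\label{select}
Let $g'$ be a conformal Hadamard metric equal to $g_0$ outside $D_j$. There are $C_j,\ep_j,r_j>0$ with the following property. Let $g=e^{2w}g'$ be a Hadamard metric with $K<0$ outside a discrete set, such that $|w|\le\ep_j$ on $D_{j+1}$ and $w=0$ near $\partial D_{j+1}$. Let $X$ be a $C^3$ isometric immersion of $g$, normalized at $o$, with $Z\le j$ on $D_1$. Then for every $r\le r_j$ there is $a\in5r\mathbb Z^2$ such that $B_{2r}(a)\subset\mathcal A_j$ and the Gauss image of $B_r(a)$ has diameter at most $C_jr$.
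\end{prop}

\begin{pf}
All constants below depend only on $g'$, $j$ and $\mathcal A_j$.

\emph{Step 1: a low point on $\partial D_{j+1}$.} By (\ref{2.3}), $|Y|\le R+Z$ on $D_{j+1}$ for a constant $R$. Suppose that $Z>L$ on $\partial D_{j+1}$. For $|p|\le L/(L+R)$, the function $Z-p\cdot Y$ is positive on this boundary and vanishes at $o$, so it has an interior minimum. Thus the Gauss image of $D_{j+1}$ contains the disc of radius $L/(L+R)$ in the Klein model. The area of the Gauss image is the total curvature of $D_{j+1}$ in absolute value. By Gauss--Bonnet, this is the same as for $g_0$. Hence there are a constant $L\ge j$ and a point $z_1\in\partial D_{j+1}$ with $Z(z_1)\le L$.

\emph{Step 2: a controlled disc in $\mathcal A_j$.} The set $\{Z\le L\}$ is geodesically convex and contains $D_1\cup\{z_1\}$. We claim that it contains a disc $B_{2\rho}(z_*)\subset\mathcal A_j$, where $\rho>0$ is a constant, provided $\ep_j$ is small.

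Given $z\in\partial D_{j+1}$, choose $z',z''\in D_1$ so that $z,z',z''$ do not lie on one $g'$-geodesic. The interior of the $g'$-triangle $zz'z''$ meets $\mathcal A_j$. So its boundary winds around some closed disc in $\mathcal A_j$. The set $D_{j+1}$ is convex for both $g$ and $g'$. Hence the $g$-geodesics between its points converge uniformly to the $g'$-geodesics as $\ep_j\to0$. Thus, if $z_1$ is near $z$ and $\ep_j$ is small, the boundary of the $g$-triangle $z_1z'z''$ winds around the same disc. This boundary lies in the contractible set $\{Z\le L\}$, so the disc does too. The claim follows from the compactness of $\partial D_{j+1}$.

Since $Z$ is convex and $0\le Z\le L$ on $B_{2\rho}(z_*)$, we get $|\nabla Z|\le C$ on $B=B_\rho(z_*)$. By (\ref{2.1}), $Y$ is uniformly bi-Lipschitz on $B$, and $|\nabla u|\le1-c$ on $Y(B)$.

\emph{Step 3: counting.} For small $r$, at least $cr^{-2}$ points $a\in5r\mathbb Z^2$ satisfy $B_{2r}(a)\subset B$. For these, $Y(B_r(a))\subset B_{Cr}(Y(a))$. The discs $B_{3Cr}(Y(a))$ have bounded overlap and lie in one disc of bounded radius. The integral of $\Delta u$ over that disc is bounded, because $|\nabla u|<1$. So for some $a$,
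$$\int_{B_{3Cr}(Y(a))}\Delta u\le C'r^2.$$
By (\ref{2.4}), the oscillation of $\nabla u$ on $Y(B_r(a))$ is at most $C''r$. As $|\nabla u|\le1-c$ there, the hyperbolic diameter is $O(r)$ as well.
\end{pf}

\noindent\underline{\sl Proof of Theorem \ref{t1}.}
We construct metrics $g_j$ inductively, with $g_j=g_{j-1}$ outside $\mathcal A_j$. Apply Proposition \ref{select} to $g'=g_{j-1}$. Then apply Proposition \ref{trap} with
$$\Lambda=C_j\big/\inf_{\mathcal A_j}\sqrt{\kappa_0},$$
obtaining $\psi$ and $\sigma_0$. Put $\tilde\psi=\psi-|z|^2/4$. Only now do we choose a small $r\le r_j$.

For each $a\in5r\mathbb Z^2$ with $B_{2r}(a)\subset\mathcal A_j$, let $p_a$ be the second order Taylor polynomial of $\phi_0$ at $a$. On $B_{2r}(a)$, replace $\phi_0$ by
$$\phi=\phi_0+\chi\Big(\frac{z-a}{2r}\Big)(p_a-\phi_0)+\kappa_0(a)r^2\,\tilde\psi\Big(\frac{z-a}r\Big),$$
with $\chi$ as before. These discs are disjoint, so this defines $g_j=e^{2\phi}|dz|^2$. We have $\|\phi-\phi_0\|_{C^1}=O(r)$. On $B_{2r}(a)\setminus B_r(a)$ we have $\Delta\phi=\kappa_0+O(r)$, while on $B_r(a)$,
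$$\Delta\phi=\kappa_0(a)\,(\Delta\psi)\Big(\frac{z-a}r\Big).$$
So for small $r$ the following hold. The new zeros of the curvature are the finitely many centers $a$, and the curvature is negative elsewhere in $\mathcal A_j$. The $C^1$ norm of $\phi-\phi_0$ is less than $\min(\ep,\ep_j)$. In the coordinate $(z-a)/r$, each disc $B_r(a)$ satisfies the intrinsic hypotheses of Proposition \ref{trap}, with $\sigma=\sqrt{\kappa_0(a)}\,r$.

The metrics $g_j$ stabilize on compact sets to a smooth complete metric $g$ satisfying i). Suppose that $X$ is a $C^m$ isometric immersion of $g$. Normalize it at $o$ and choose $j\ge\max_{D_1}Z$. By Proposition \ref{select}, one of the discs $B_r(a)$ of the $j$-th stage has Gauss image of diameter at most $C_jr\le\Lambda\sigma$. This contradicts Proposition \ref{trap}. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}

\subsection{Reduction to a quasilinear equation}

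In Fermi coordinates along a geodesic,
$$g=dx^2+G^2dy^2,\qquad G_{xx}=kG,\qquad k=-K,$$
where $G$ is a positive constant and $G_x=0$ on $x=0$. After scaling $y$, the given disc lies in $\{|x|<L,\ |y|<\frac14\}$. Let $k_0\ge0$ be smooth, $1$-periodic in $y$, and equal to $-K$ for $|y|\le\frac14$. From now on $k=k_0+\delta$ with $0\le\delta\le1$, and $G$ is defined by the same initial value problem. For $\delta=0$ the metric is unchanged on the disc. We work on the strip $|x|\le L$, and constants do not depend on $\delta$. Since $k\ge0$, we have Glaeser's inequality $|\nabla k|^2\le Ck$.

For a function $\vartheta$, consider the orthonormal coframe and its connection form
$$\theta^1=G\cos\vartheta\,dy+\sin\vartheta\,dx,\quad \theta^2=-G\sin\vartheta\,dy+\cos\vartheta\,dx,\quad \omega=d\vartheta-G_xdy.$$
We look for $\vartheta$ and a function $q$ for which the system
\begin{gather*}
dX=\theta^1e_1+\theta^2e_2,\qquad dn=dq\,e_1+\omega e_2,\\
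de_1=\omega e_2+dq\,n,\qquad de_2=-\omega e_1+\omega n
\end{gather*}
for a Lorentz frame $(e_1,e_2,n)$ is integrable. The integrability conditions reduce to
\begin{equation}\label{5.1}
d\omega=dq\wedge\omega,\qquad \theta^1\wedge dq+\theta^2\wedge\omega=0 .
\end{equation}

We take $(x,q)$ as independent variables and $y,\vartheta$ as unknowns. The symbols $G_x,k_x,k_y$ denote partial derivatives of the given functions of $(x,y)$. Put $p=Gy_x$, $J=Gy_q$, $\mu=kJ^2$. Since $d\omega=kG\,dy\wedge dx$, the equations (\ref{5.1}) are equivalent to
\begin{align}
\vartheta_x&=G_xy_x+kJ,\label{5.2}\\
\vartheta_q&=G_xy_q+\cP(p,\vartheta,\mu),\qquad \cP=-\frac{p+(1+\mu)\tan\vartheta}{1-p\tan\vartheta}.\label{5.3}
\end{align}
Their compatibility condition is
\begin{equation}\label{5.4}
\cP_p\,p_x+\cP_\vartheta(G_xy_x+kJ)+\cP_\mu\,\mu_x-(kJ)_q+kJ=0 .
\end{equation}

Fix a small $\ep>0$. We consider functions with $y(x,q+1/\ep)=y(x,q)+1$, and we write $\|\cdot\|$ for the $L^2$ norm on $[-L,L]\times[0,1/\ep]$. Constants are independent of $\ep$. We call $y$ \emph{admissible} if
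$$\varrho:=\sup\sum_{j\le4}\big(|\partial_q^jy_x|+|\partial_q^jy_q|\big)\le\varrho_0,$$
where $\varrho_0$ is a small constant. Since $\cP_\vartheta$ is close to $-1$, equation (\ref{5.3}) then has a unique small periodic solution $\vartheta$ for each $x$. It depends smoothly on $y$, and $|\partial_q^j\vartheta|\le C\varrho$ for $j\le5$. From now on $\vartheta$ denotes this solution.

If (\ref{5.4}) holds, then $e=\vartheta_x-G_xy_x-kJ$ is a periodic solution of $e_q=\cP_\vartheta e$, so $e=0$. It is therefore enough to solve (\ref{5.4}).

At the origin $\cP_p=\cP_\vartheta=-1$. For $\mu=0$ we have $\cP_\vartheta/\cP_p=1+p^2$, which does not involve $\vartheta$. Dividing (\ref{5.4}) by $G\cP_p$, we thus obtain $\cN(y)=0$, where
\begin{equation}\label{5.5}
\begin{split}
\cN(y)&=\cL_0y+f(x,y,y_x)+c_0k+c_1k_x+c_2k_y,\\
\cL_0&=\partial_x^2+2\frac{G_x}G\partial_x+k\big((1+a)\partial_q^2+b\,\partial_x\partial_q\big).
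\end{split}
\end{equation}
Here $a,b,c_i$ are smooth functions of $(x,y,y_x,y_q,\vartheta)$. As functions of $(y_x,y_q,\vartheta)$, the coefficients $a,b$ vanish at the origin, and $f,c_i$ vanish there to second order. Note that every term involving $\vartheta$ or a $q$-derivative carries a factor $k$ or $\nabla k$.

\subsection{Low order estimates}

Let $\delta>0$ and let $y$ be admissible. Let $v$ be periodic in $q$ and zero on $x=\pm L$. Multiply $\cL_0v$ by $-G^2v$ and integrate by parts, treating the mixed term in the variable $q$. By Glaeser's inequality, the $q$-derivatives of $G^2k(1+a)$ and $G^2kb$ are $O(\varrho\sqrt k)$. With Poincar\'e's inequality in $x$, we get
\begin{equation}\label{5.6}
\|v_x\|^2+\|\sqrt k\,v_q\|^2\le C\int|v\,\cL_0v| .
\end{equation}

The linearization of $\cN$ is
$$\cL v=\cL_0v+b_1v_q+b_2v_x+b_3v+b_4\dot\vartheta.$$
The $b_i$ and their first three $q$-derivatives are $O(\varrho)$, and $|b_1|\le C\varrho\sqrt k$. The variation $\dot\vartheta$ is the periodic solution of an equation
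$$\dot\vartheta_q-\cP_\vartheta\dot\vartheta=\alpha_1v_q+\alpha_2v_x+\alpha_3v,$$
whose coefficients have four bounded $q$-derivatives. The equation for $\dot\vartheta-\alpha_1v$ shows that $\|\dot\vartheta\|\le C(\|v\|+\|v_x\|)$, and likewise for three $q$-derivatives.

Apply (\ref{5.6}) to $\partial_q^jv$ for $j\le3$. In $\partial_q^j\cL v-\cL_0\partial_q^jv$, the coefficient of $\partial_q^{j+1}v$ is $O(\varrho\sqrt k)$ and all other coefficients are $O(\varrho)$. These terms are absorbed, so
\begin{equation}\label{5.7}
\|\partial_q^jv_x\|\le C\sum_{i\le j}\|\partial_q^i\cL v\|,\qquad j\le3 .
\end{equation}
The equation then bounds $\|v_{xx}\|$ and $\|v_{xxq}\|$. By the inequality
\begin{equation}\label{sob}
\sup|\phi|\le C(\|\phi\|+\|\phi_x\|+\|\phi_q\|+\|\phi_{xq}\|),
\end{equation}
we conclude that
\begin{equation}\label{5.8}
\sup(|v|+|v_x|)\le C\sum_{i\le3}\|\partial_q^i\cL v\| .
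\end{equation}

For $0\le t\le1$ and $0\le\sigma\le\ep$, consider the Dirichlet problem
\begin{equation}\label{5.9}
\cN(y)=(1-t)\cN(\ep q),\qquad y(\pm L,q)=\ep q\pm\sigma .
\end{equation}
Its right side and all derivatives of it are $O(\ep)$ pointwise, hence $O(\sqrt\ep)$ in norm. Define
$$N_s=\sqrt\ep+\sum_{j=1}^s\|\partial_q^jy_x\|,\qquad W=k+\frac{|\nabla k|^2}k+|\nabla^2k|.$$
The function $W$ is uniformly bounded.

\begin{lem}\label{energy}
Let $y$ be a smooth admissible solution of (\ref{5.9}). Then $N_1\le C\sqrt\ep$. For $s\ge2$, the function $v=\partial_q^sy$ satisfies
\begin{align}
\|v_x\|^2+\|\sqrt k\,v_q\|^2&\le C_s\varrho^2\int Wv^2+C_sN_{s-1}^2,\label{5.10}\\
\int kv^2&\le C\big(\|\sqrt k\,v_q\|+\|v_x\|\big)N_{s-1}.\label{5.11}
\end{align}
The constant $\varrho_0$ does not depend on $s$.
\end{lem}

\begin{pf}
The first bound is (\ref{5.7}) for $y_q-\ep$. For $j\ge1$, Poincar\'e's inequality gives $\|\partial_q^jy\|\le CN_j$. We also have $\|\partial_q^j\vartheta\|\le C_jN_j$. For $j=1$ this is the bound for $\dot\vartheta$ above, and for larger $j$ it follows by differentiating (\ref{5.3}).

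Apply $\partial_q^s$ to (\ref{5.9}). With $k_1=k+|\nabla k|$, the form of (\ref{5.5}) gives
\begin{align*}
|\cL_0v|\le{}& C\varrho\,(|v|+|v_x|)+|R|\\
&+C_s\varrho\Big(k_1\big(|v_q|+|v_x|+|\partial_q^s\vartheta|\big)+(k_1+|\nabla^2k|)|v|\Big).
\end{align*}
The first term comes from $2G^{-1}G_xy_x+f$, and its constant is independent of $s$. Apart from the right side of (\ref{5.9}), the remainder $R$ is a sum of products of the derivatives $\partial_q^iy$, $\partial_q^iy_x$, $\partial_q^i\vartheta$ with $1\le i\le s-1$, with bounded coefficients.

We have $\|R\|\le C_sN_{s-1}$. This is clear for a product in which all factors but one are bounded by admissibility. In any other product, at least two factors carry more than four $q$-derivatives of $(y_x,y_q,\vartheta)$, and the total number of such derivatives is at most $s+1$. The bound then follows from the Gagliardo--Nirenberg inequality in $q$, applied to the fourth derivatives.

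Now $k_1\le C\sqrt{kW}$ and $k_1+|\nabla^2k|\le C\sqrt W$. So (\ref{5.6}) and the Cauchy--Schwarz inequality yield (\ref{5.10}). For (\ref{5.11}), write
$$\int kv^2=-\int(kv)_q\,\partial_q^{s-1}y.$$
\end{pf}

\begin{prop}\label{exist}
There is $\ep>0$ such that, for every $\delta\in(0,1]$, problem (\ref{5.9}) with $t=1$ has a smooth family of admissible solutions $y^{\delta,\sigma}$, $0\le\sigma\le\ep$. They satisfy $\ep/2\le y_q\le2\ep$. At each point $(x,y)$ of the strip, the slope $S$ of the curve $q=\mathrm{const}$ through that point satisfies $\partial_\sigma S\ge c>0$.
\end{prop}

\begin{pf}
Choose $\varrho_0$ so small that the integral in (\ref{5.10}) is absorbed for $s\le7$. Then $N_7\le C\sqrt\ep$ for admissible solutions.

For each $q$ we have $y_x=\sigma/L$ at some $x$. Also
$$|y_{xx}|\le C(\ep+|y_x|+|y_q|+|y_{qq}|+|y_{xq}|+\vartheta^2).$$
Gronwall's inequality gives $\|y_x\|\le C(\sqrt\ep+\varrho\|\vartheta\|)$. Multiplying (\ref{5.3}) by $\vartheta$ gives $\|\vartheta\|\le C(\|y_x\|+\|y_q\|)$. So both norms are $O(\sqrt\ep)$. The equation now gives $\|\partial_q^jy_{xx}\|\le C\sqrt\ep$ for $j\le5$. By (\ref{sob}), $\varrho\le C\sqrt\ep<\varrho_0$ for small $\ep$.

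We use the continuity method, first in $t$ with $\sigma=0$, starting from $y=\ep q$, and then in $\sigma$. For $\delta>0$, the operator $\cL$ on H\"older spaces with zero boundary values is a compact perturbation of an elliptic operator. It has index zero, and it is injective by (\ref{5.7}). This gives openness, and the solutions are smooth by Schauder theory.

For closedness, note that $W\le C_\delta k$. So (\ref{5.10}) and (\ref{5.11}) bound every $N_s$. The derivatives in $x$ are then bounded successively by means of (\ref{5.5}) and (\ref{5.3}).

Now let $t=1$. Let $\xi(x,y)$ solve $(G^2\xi_x)_x=0$ with given constant boundary values. Every term of $\cL[\xi(x,y(x,q))]$ contains a factor $\vartheta$ or a derivative of $y$. By the bounds above, this function and its first three $q$-derivatives have norm $O(\sqrt\ep)$. So by (\ref{5.8}), a solution of $\cL\phi=0$ with the same boundary values as $\xi$ satisfies
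$$|\phi-\xi|+|\phi_x-\xi_x|\le C\sqrt\ep .$$
Take first $\phi=y_q/\ep$ and $\xi=1$. This gives the bounds on $y_q$, and $y_{xq}/y_q=O(\sqrt\ep)$. Take next $\phi=\partial_\sigma y$ and $\xi(\pm L,y)=\pm1$. Then $\xi_x$ has a positive lower bound, and
$$\partial_\sigma S=\phi_x-\phi\,\frac{y_{xq}}{y_q}=\xi_x+O(\sqrt\ep)\ge c .$$
\end{pf}

\subsection{Higher order estimates}

We fix $\ep$. The functions $y^{\delta,\sigma}$ have uniformly bounded first and second derivatives in $(x,q)$, and they are uniformly Lipschitz in $\sigma$. So along one sequence $\delta\to0$ they converge in $C^1$, for every $\sigma$, to functions $y^\sigma$. The curves $x\mapsto(x,y^\sigma(x,q))$ form a foliation $\mathcal F^\sigma$ of the strip. By Proposition \ref{exist}, $\mathcal F^\sigma$ and $\mathcal F^{\sigma'}$ are everywhere transverse when $\sigma\ne\sigma'$.

\begin{lem}\label{generic}
For all but countably many $\sigma$, every leaf of $\mathcal F^\sigma$ meets
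$$\mathcal Z=\{k_0=0,\ \nabla^2k_0\ne0\}$$
in a set of length zero.
\end{lem}

\begin{pf}
At a point of $\mathcal Z$, both first derivatives of $k_0$ vanish and one of them has nonzero gradient. So $\mathcal Z$ is covered by countably many smooth arcs. On one such arc, the sets of points of tangency with $\mathcal F^\sigma$ are disjoint for different $\sigma$. Hence they have length zero for all but countably many $\sigma$. The transverse intersections of a leaf with the arc are isolated.
\end{pf}

\noindent\underline{\sl Proof of Theorem \ref{t2}.}
Fix $\sigma$ as in Lemma \ref{generic}. We claim that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{5.12}
\int Wv^2\le\eta\|v_x\|^2+C_\eta\int kv^2
\end{equation}
for all $v$ vanishing on $x=\pm L$ and all sufficiently small $\delta$ in our sequence. Here $W$ and $k$ are evaluated along $y^{\delta,\sigma}$.

Taylor's formula for the nonnegative function $k$ on a disc of radius $\rho$ gives
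$$|\nabla k|^2\le Ck(|\nabla^2k|+\rho)+Ck^2/\rho^2.$$
Hence, for every $j$,
$$W\le C\rho+CW_j+C_{\rho,j}\,k,\qquad W_j=|\nabla^2k_0|\,(1-jk_0)_+ .$$
By Lemma \ref{generic}, the continuous periodic functions
$$q\mapsto\int_{-L}^LW_j(x,y^\sigma(x,q))\,dx$$
decrease to zero. By Dini's theorem they do so uniformly. Fix $\rho$ small and $j$ large. The integrals remain uniformly small when $y^\sigma$ is replaced by $y^{\delta,\sigma}$ with $\delta$ small. Since $\sup_xv^2\le2L\int v_x^2\,dx$, this proves (\ref{5.12}).

For each $s\ge2$, insert (\ref{5.12}) and (\ref{5.11}) into (\ref{5.10}), with $\eta$ small depending on $s$. We obtain $N_s\le C_s'N_{s-1}$ for all small $\delta$ in the sequence. So all $q$-derivatives of $y$, $y_x$ and $\vartheta$ are uniformly bounded in norm. Equations (\ref{5.2}) and (\ref{5.5}) then bound all other derivatives. Thus $y^\sigma$ is a smooth solution for $\delta=0$, with $y_q\ge\ep/2$.

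Hence $q$ and $\vartheta$ are smooth functions on the strip which satisfy (\ref{5.1}). Integrating the frame equations gives a smooth isometric immersion $X$ of the strip.

Its second fundamental form $h$ has determinant $k_0\ge0$, and
$$h(e_1,e_1)=dq(e_1)=\frac{\cos\vartheta-p\sin\vartheta}J>0.$$
So $h\ge0$. Two distinct points of the given disc are joined by a geodesic $\gamma:[0,1]\to M$ inside the disc. Since $X''=h(\dot\gamma,\dot\gamma)n$, the vector $X(\gamma(1))-X(\gamma(0))$ is the sum of a nonzero spacelike vector and a vector which is timelike or zero. It is therefore nonzero. So $X$ is an embedding of the closed disc. \hfill$\Box$

\medskip
For Corollary \ref{c1}, take Fermi coordinates at the given point. Multiply $k$ by a cutoff function equal to $1$ near that point, and solve $G_{xx}=kG$ on the plane with $G=1$, $G_x=0$ on $x=0$. Then $G\ge1$, so we obtain a Hadamard metric which agrees with the given one near the point. Theorem \ref{t2} applies to it.

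\end{document}
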